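\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{vdl}{Van der Linden's Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem*{smith}{Smith's Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\simpA}{\Sc\Ac}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\del}{\partial}
\newcommand{\bd}{\partial\Delta^{n}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{g}}
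\newcommand{\pf}{\mathfrak{p}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\hom}{\mathrm{Hom}}
\newcommand{\noproof}{\hfill\qed}

\begin{document}

\title{Simplicial homotopy without enough projectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine when the homology isomorphisms between simplicial objects in a locally presentable semi-abelian category are the weak equivalences of a model structure. This happens exactly when there are enough flat resolutions, a condition on sums that is strictly weaker than having enough projectives. The criterion extends to regular Mal'tsev categories. It is not automatic, even in the locally finitely presentable case: simplicial commutative torsion rings admit no such model structure. For commutative quasi-coherent algebras on a quasi-compact quasi-separated scheme, one exists if and only if the scheme is semi-separated.

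\smallskip
\noindent\emph{Keywords: semi-abelian category, Mal'tsev category, model category, flat resolution}
\end{abstract}

\section*{Introduction}

A simplicial object $X$ in a semi-abelian category $\Ac$~\cite{JMT} has homology objects $H_{n}X$, computed from its Moore complex~\cite{EVdL}. Their definition and their long exact sequences require no projective objects. Projectives enter when homology is compared with homotopy. Building on Quillen's model structure~\cite[Theorem II.4.4]{Quillen} for the category $\simpA$ of simplicial objects, Van der Linden obtained the following. (Throughout, projective means regular projective.)

\begin{vdl}\cite[Theorem 5.6]{VdL}
For a semi-abelian category $\Ac$ with enough projectives, the homology isomorphisms and the Kan fibrations are the weak equivalences and the fibrations of a model structure on $\simpA$.\noproof
\end{vdl}

This leaves out categories such as those of sheaves of groups, of quasi-coherent algebras or of torsion rings. By work of Low~\cite{Low}, $\simpA$ is always a category of fibrant objects. Model structures are known for Grothendieck abelian categories~\cite{Beke} and for sheaves of algebras~\cite{Jardine,BekeII}. In additive monoidal categories, flat objects can take the place of projectives, as shown by Gillespie~\cite{Gillespie} and Kelly~\cite{Kelly}. Other extensions of Quillen's construction~\cite{CH,Hormann,BP} detect the weak equivalences by a class of absolute or relative projectives. In view of these results one might expect a model structure for every locally presentable semi-abelian category, at least when filtered colimits are exact. We shall see that this is false, and we shall find the precise condition.

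Call a class $\Fc$ of simplicial objects \emph{flat} if it has the following property: given a family of trivial Kan fibrations $E_{j}\to P_{j}$ with $P_{j}\in\Fc$, there are maps $P'_{j}\to E_{j}$ such that
\[
X+\coprod_{j\in J'}P'_{j}\longrightarrow X+\coprod_{j\in J'}P_{j}
\]
is a homology isomorphism for every object $X$ of $\Ac$ and every subset $J'$ of the index set. A \emph{resolution} of an object $G$ of $\Ac$ is a homology isomorphism $P\to G$ to the constant simplicial object.

\begin{main}
Let $\Ac$ be a locally presentable semi-abelian category. The homology isomorphisms are the weak equivalences of a model structure on $\simpA$ if and only if the members of some strong generator of $\Ac$ have resolutions that form a flat class. The model structure may then be chosen combinatorial and right proper, and such that every fibration is a Kan fibration.
\end{main}

We prove this for regular Mal'tsev categories (Theorem~\ref{Theorem-Main}). Projective objects form a flat class, because trivial Kan fibrations onto them split; for this class the construction returns Van der Linden's model structure. In general one has to make do with fewer fibrations, since the Kan fibrations can all be fibrations only if there are enough projectives (Proposition~\ref{Proposition-Converse}). Local presentability, which Van der Linden does not need, cannot be left out of our criterion (Remark~\ref{Remark-Size}).

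Section~\ref{Section-Examples} gives examples without enough projectives. In Section~\ref{Section-Obstruction} the necessity of the criterion is used to rule out a model structure for simplicial torsion rings, and to single out the semi-separated schemes among the quasi-compact quasi-separated ones.

Our notion of flatness is modelled on Spaltenstein's K-flat complexes~\cite{Spaltenstein} and on the deformations of Dwyer, Hirschhorn, Kan and Smith~\cite{DHKS}. The proof uses Smith's recognition theorem, together with variants of Quillen's path object argument and skeletal factorization~\cite[\S II.4]{Quillen}. The reduction of questions on pushouts of simplicial algebras to questions on sums occurs in Rezk's work on properness~\cite{Rezk}.

\section{Weak equivalences need no projectives}\label{Section-Weak}

Here we recall the weak equivalences of simplicial objects in a finitely cocomplete regular Mal'tsev category $\Ac$, and we identify them when $\Ac$ is semi-abelian.

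Objects of $\Ac$ are viewed as constant simplicial objects. For $X$ in $\simpA$ and a simplicial set $K$ we put $(X\otimes K)_{n}=\coprod_{K_{n}}X_{n}$, provided these sums exist. When $K$ is finite, $(\cdot)\otimes K$ has a right adjoint $(\cdot)^{K}$, given in each degree by a finite limit. A \emph{simplicial homotopy} is a map $X\otimes\Delta^{1}\to Y$. \emph{Homotopy equivalences} are defined using finite zigzags of these.

For $p\colon E\to B$, let $M_{n}p$ be the degree zero part of $E^{\bd}\times_{B^{\bd}}B^{\Delta^{n}}$. We say that $p$ is a \emph{trivial Kan fibration} if $E_{n}\to M_{n}p$ is a regular epimorphism for all $n\geq0$. Using horns instead of boundaries gives the \emph{Kan fibrations}. Since $\Ac$ is Mal'tsev, every simplicial object is Kan~\cite{CKP}, and every degreewise regular epimorphism is a Kan fibration~\cite[Proposition 4.4]{EVdL}.

Any $f\colon X\to Y$ has a mapping path factorization
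\[
X\xrightarrow{\ s_{f}\ }X\times_{Y}Y^{\Delta^{1}}\xrightarrow{\ p_{f}\ }Y.
\]
The projection $r$ onto $X$ is a retraction of $s_{f}$, and contracting paths gives a single simplicial homotopy from $s_{f}r$ to the identity. We call $f$ a \emph{weak equivalence} when $p_{f}$ is a trivial Kan fibration.

As in~\cite[\S1]{Low}, statements about these notions reduce to statements about Kan complexes. Any set of objects of $\Ac$ lies in a small full subcategory closed under finite limits and images. By Barr's theorem~\cite{Barr}, this subcategory has a jointly conservative family of regular functors $\Phi$ to $\Set$. Any such family jointly reflects regular epimorphisms. Hence $f$ is a weak equivalence, a Kan fibration or a trivial Kan fibration if and only if all the maps $\Phi f$ of Kan complexes are.

\begin{lemma}\label{Lemma-Weak}
\begin{enumerate}
\item Weak equivalences are closed under retracts and include the homotopy equivalences. They satisfy two-out-of-six: if $gf$ and $hg$ are weak equivalences, so are $f$, $g$, $h$ and $hgf$. In particular they satisfy two-out-of-three.
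\item A map of bisimplicial objects which is a weak equivalence on all rows, or on all columns, induces a weak equivalence of diagonals.
\item If, for each $n$, a map agrees in degrees $\leq n$ with some weak equivalence, then it is a weak equivalence.
\item The pullback of a weak equivalence along a Kan fibration is a weak equivalence.
\item The trivial Kan fibrations are the weak equivalences that are degreewise regular epimorphisms. They are stable under composition and pullback. If $E\to B$ is one and $K\subset L$ are finite simplicial sets, then so is $E^{L}\to E^{K}\times_{B^{K}}B^{L}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the functors $\Phi$ and use the corresponding facts on simplicial sets; for (2) see~\cite[Proposition IV.1.7]{GJ}. In (5), recall first that a degreewise regular epimorphism in $\simpA$ is a Kan fibration.
\end{proof}

With enough projectives one may take the functors $\hom(P,\cdot)$, $P$ projective, as the $\Phi$, so that our weak equivalences are Quillen's. The next result therefore removes the projectives from~\cite[Theorem 5.5]{VdL}.

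\begin{proposition}\label{Proposition-Homology}
In any semi-abelian category, a simplicial morphism is a weak equivalence if and only if it is a homology isomorphism.
\end{proposition}
\begin{proof}
Let $Z_{n}X\subset X_{n}$ be the intersection of the kernels of all faces. Let $R_{n}X\subset X_{n+1}$ be the subobject on which $\del_{0},\dots,\del_{n-1}$ vanish and $\del_{n}$ takes values in $Z_{n}X$. By~\cite[Lemma 5.3]{VdL}, which uses no projectives, $H_{n}X$ is the coequalizer of the reflexive graph $\del_{n},\del_{n+1}\colon R_{n}X\to Z_{n}X$. As $\Ac$ is exact Mal'tsev, the image of this graph is the kernel pair of $Z_{n}X\to H_{n}X$. Thus $\Phi H_{n}X\cong\pi_{n}(\Phi X,0)$ naturally, for all $n\geq 0$. It follows that weak equivalences are homology isomorphisms.

If $f$ is a homology isomorphism, then so is the Kan fibration $p=p_{f}\colon E\to B$. Let $K$ be its kernel. Each $\Phi p$ is a Kan fibration which is bijective on $\pi_{0}$, hence it is surjective. Its fibre $\Phi K$ is contractible by the long exact homotopy sequence. So $p_{n}$ and $K_{n}\to M_{n}(K\to0)$ are regular epimorphisms. Now $E_{n}\to M_{n}p$ is a map between two regular epimorphisms with codomain $B_{n}$, and on their kernels it induces $K_{n}\to M_{n}(K\to0)$. By the Short Five Lemma for regular epimorphisms~\cite[Lemma 4.2.5]{BB}, it is a regular epimorphism.
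\end{proof}

For the fibrations, on the other hand, projectives are indispensable.

\begin{proposition}\label{Proposition-Converse}
If the weak equivalences and the Kan fibrations are part of a model structure on $\simpA$, then $\Ac$ has enough projectives.
\end{proposition}
\begin{proof}
Let $Q\to G$ be a cofibrant replacement of an object $G$ of $\Ac$. Then $Q_{0}\to G$ is a regular epimorphism. Write $\cosk_{0}$ for the right adjoint of $X\mapsto X_{0}$. If $E\to B$ is a regular epimorphism in $\Ac$, then $\cosk_{0}E\to\cosk_{0}B$ is a trivial Kan fibration, because $\bd$ contains all vertices of $\Delta^{n}$ when $n\geq1$. So every map $Q_{0}\to B$ lifts to $E$.
\end{proof}

\section{Cofibrant objects are flat}\label{Section-Flat}

We introduce flatness and show that it is forced by the existence of a model structure. For the rest of the paper, $\Ac$ is a locally presentable regular Mal'tsev category. By a \emph{model structure on $\simpA$} we always mean one with the weak equivalences of Section~\ref{Section-Weak}.

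\begin{definition}
A map $f$ in $\simpA$ is a \emph{pure equivalence} if $1_{X}+f$ is a weak equivalence for every object $X$ of $\Ac$. A set-indexed family $(f_{j})_{j\in J}$ is \emph{pure} if $\coprod_{j\in J'}f_{j}$ is a pure equivalence for every $J'\subset J$.
\end{definition}

\begin{lemma}\label{Lemma-Pure}
\begin{enumerate}
\item Pure equivalences are weak equivalences, and statements (1)--(3) of Lemma~\ref{Lemma-Weak} hold for pure equivalences.
\item Finite sums of pure equivalences are pure. If $f$ is pure and $K$ is finite, then $f\otimes K$ is pure.
\item Every family of the form $(s_{f_{j}})_{j}$ is pure.
\item If filtered colimits in $\Ac$ are exact, i.e., commute with finite limits, then weak equivalences and pure equivalences are closed under filtered colimits, and every family of pure equivalences is pure.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $X$ initial for the first claim. For the second, note that $X+(\cdot)$ preserves simplicial homotopies and commutes with diagonals and truncations.

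(2) If $f$ is pure and $Y$ is any simplicial object, then $1_{Y}+f$ is the diagonal of $[m]\mapsto 1_{Y_{m}}+f$, hence pure. Now use $f+g=(f+1)(1+g)$. The map $f\otimes K$ is the diagonal of $[m]\mapsto\coprod_{K_{m}}f$.

(3) The sums of the retractions and of the homotopies make $\coprod s_{f_{j}}$ a homotopy equivalence.

(4) Weak equivalences are defined by finite limits and regular epimorphisms, and any sum is a filtered colimit of finite sums.
\end{proof}

We say that $A\to B$ is a \emph{degreewise sum injection} if each $A_{n}\to B_{n}$ is of the form $A_{n}\to A_{n}+N$. No compatibility with the simplicial operators is required. Such maps are closed under sums, pushouts and transfinite composition.

\begin{lemma}\label{Lemma-Gluing}
Consider a map of spans from $C\leftarrow A\to B$ to $C'\leftarrow A'\to B'$ whose three components are pure equivalences. If $A\to B$ and $A'\to B'$ are degreewise sum injections, then $C+_{A}B\to C'+_{A'}B'$ is pure. In particular, any pushout of a pure degreewise sum injection is pure.
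\end{lemma}
\begin{proof}
Let $D$ be the bisimplicial object with
\[
D_{\bullet,n}=C_{n}+_{A_{n}}(A_{n}\otimes\Delta^{1})+_{A_{n}}B_{n}.
\]
Then $D_{m,\bullet}$ is the sum of $C$, $B$ and $m$ copies of $A$. By Lemma~\ref{Lemma-Pure}, the map $D\to D'$ is pure on diagonals. Now fix $n$ and write $B_{n}=A_{n}+N$. Then $D_{\bullet,n}=(C_{n}+_{A_{n}}(A_{n}\otimes\Delta^{1}))+N$, and contracting $\Delta^{1}$ shows that its projection to $C_{n}+N=(C+_{A}B)_{n}$ is a homotopy equivalence. So the diagonal of $D$ maps to $C+_{A}B$ by a pure equivalence. The same holds for $D'$, and two-out-of-three applies. For the last claim, compare $C\leftarrow A=A$ with $C\leftarrow A\to B$.
\end{proof}

\begin{definition}\label{Definition-Flat}
A class $\Fc$ of simplicial objects is \emph{flat} if for every family of trivial Kan fibrations $e_{j}\colon E_{j}\to P_{j}$ with $P_{j}\in\Fc$ (repetitions allowed) there are maps $u_{j}\colon P'_{j}\to E_{j}$ such that $(e_{j}u_{j})_{j}$ is pure.

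A \emph{resolution} of an object $G$ of $\Ac$ is a weak equivalence $P\to G$. We say that $\Ac$ has \emph{enough flat resolutions} if some flat class contains a resolution of every object.
\end{definition}

\begin{remark}\label{Remark-Surjective}
In this definition one may always arrange that the $e_{j}u_{j}$ are trivial Kan fibrations. Indeed, $u_{j}$ is a weak equivalence, so $p_{u_{j}}$ is a trivial Kan fibration. The family $(e_{j}p_{u_{j}})_{j}$ is pure by Lemma~\ref{Lemma-Pure}(3) and two-out-of-three.

When filtered colimits are exact, Lemma~\ref{Lemma-Pure}(4) shows that it suffices to test one trivial Kan fibration at a time. Flatness is then a property of individual objects, and it involves only binary sums.
\end{remark}

\begin{proposition}\label{Proposition-Necessary}
In any model structure on $\simpA$, every family of weak equivalences between cofibrant objects is pure. Hence the cofibrant objects form a flat class, and $\Ac$ has enough flat resolutions.
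\end{proposition}
\begin{proof}
This is Ken Brown's argument. Given such a weak equivalence $f\colon P'\to P$, factor $[f,1]\colon P'+P\to P$ as a cofibration $[i',i]$ followed by a trivial fibration $q$. Then $i'$ and $i$ are trivial cofibrations, $qi'=f$ and $qi=1$. Sums of trivial cofibrations and identities are trivial cofibrations, so the first claim follows by two-out-of-three. For the second, let the $u_{j}$ be cofibrant replacements.
\end{proof}

\section{Acyclic complexes are pure}\label{Section-Complexes}

The converse rests on a version of the retract argument in which liftings exist only up to pure equivalence.

Let $\Fc$ be a class of simplicial objects. To \emph{attach $n$-cells} is to take a pushout of a sum of maps $P_{\alpha}\otimes\bd\to P_{\alpha}\otimes\Delta^{n}$ with $P_{\alpha}\in\Fc$. An \emph{$\Fc$-complex} is the composite $X\to Y$ of a sequence
\[
X=Y^{(-1)}\to Y^{(0)}\to Y^{(1)}\to\cdots
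\]
in which $Y^{(n)}$ arises from $Y^{(n-1)}$ by attaching $n$-cells. It is a degreewise sum injection, and $Y^{(n)}\to Y$ is an isomorphism in degrees $\leq n$.

\begin{proposition}\label{Proposition-Key}
Let $\Fc$ be flat. Any family $(i_{j}\colon X_{j}\to Y_{j})_{j\in J}$ of $\Fc$-complexes which are weak equivalences is pure.
\end{proposition}
\begin{proof}
Write $X_{j}\xrightarrow{s_{j}}E_{j}\xrightarrow{p_{j}}Y_{j}$ for the mapping path factorization of $i_{j}$, so that $p_{j}$ is a trivial Kan fibration. We construct sequences $X_{j}=Z_{j}^{(-1)}\to Z_{j}^{(0)}\to\cdots$ and compatible maps
\[
z_{j}^{(n)}\colon Z_{j}^{(n)}\to E_{j},\qquad v_{j}^{(n)}\colon Z_{j}^{(n)}\to Y_{j}^{(n)}
\]
with the following properties:
\begin{itemize}
\item[(a)] $z_{j}^{(n)}$ and $v_{j}^{(n)}$ induce the same map to $Y_{j}$;
\item[(b)] $(v_{j}^{(n)})_{j}$ is a pure family of trivial Kan fibrations;
\item[(c)] $Z_{j}^{(n-1)}\to Z_{j}^{(n)}$ is an isomorphism in degrees $<n$.
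\end{itemize}
We start with $z_{j}^{(-1)}=s_{j}$ and $v_{j}^{(-1)}=1$.

Suppose that stage $n-1$ is complete. We drop the index $j$ for a moment, and abbreviate $T=Z^{(n-1)}$ and $C=Y^{(n-1)}$. By (a) there is a composite
\[
\theta\colon T^{\bd}\times_{E^{\bd}}E^{\Delta^{n}}\to T^{\bd}\times_{Y^{\bd}}Y^{\Delta^{n}}\to C^{\bd}\times_{Y^{\bd}}Y^{\Delta^{n}}.
\]
The first arrow is a pullback of $E^{\Delta^{n}}\to E^{\bd}\times_{Y^{\bd}}Y^{\Delta^{n}}$, and the second is a pullback of $T^{\bd}\to C^{\bd}$. By (b) and Lemma~\ref{Lemma-Weak}(5), $\theta$ is a trivial Kan fibration.

Each $n$-cell $\alpha$ of $Y$ has an attaching map $a_{\alpha}\colon P_{\alpha}\otimes\bd\to C$ and a characteristic map $c_{\alpha}\colon P_{\alpha}\otimes\Delta^{n}\to Y$. Together they give a map from $P_{\alpha}$ to the codomain of $\theta$, along which we pull $\theta$ back. Apply flatness and Remark~\ref{Remark-Surjective} to these pullbacks, for all $n$-cells of all the $Y_{j}$ at once. We obtain a pure family of trivial Kan fibrations $w_{\alpha}\colon P'_{\alpha}\to P_{\alpha}$, and maps $a'_{\alpha}\colon P'_{\alpha}\otimes\bd\to T$ and $c'_{\alpha}\colon P'_{\alpha}\otimes\Delta^{n}\to E$, such that $c'_{\alpha}$ extends $z^{(n-1)}a'_{\alpha}$ and
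\[
v^{(n-1)}a'_{\alpha}=a_{\alpha}(w_{\alpha}\otimes\bd),\qquad pc'_{\alpha}=c_{\alpha}(w_{\alpha}\otimes\Delta^{n}).
\]
Form $Z^{(n)}$ by attaching the $P'_{\alpha}\otimes\Delta^{n}$ to $T$ along the $a'_{\alpha}$. The $c'_{\alpha}$ define $z^{(n)}$, and the $w_{\alpha}$ define $v^{(n)}$. Then (a) and (c) hold.

For (b), fix $J'\subset J$ and let $w$ be the sum of the $w_{\alpha}$ over the $n$-cells of the $Y_{j}$ with $j\in J'$. The map $\coprod_{J'}v_{j}^{(n)}$ is induced on pushouts by the pure equivalences $\coprod_{J'}v_{j}^{(n-1)}$, $w\otimes\bd$ and $w\otimes\Delta^{n}$. It is pure by Lemma~\ref{Lemma-Gluing}. In each degree, $v_{j}^{(n)}$ is a sum of regular epimorphisms, hence a regular epimorphism. So it is a trivial Kan fibration, and the induction is complete.

Passing to colimits, we get for every $J'\subset J$ a sequence
\[
\coprod_{J'}X_{j}\to\coprod_{J'}Z_{j}\to\coprod_{J'}E_{j}\to\coprod_{J'}Y_{j}.
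\]
The first two arrows compose to $\coprod s_{j}$, which is pure. The composite of the last two agrees with $\coprod v_{j}^{(n)}$ in degrees $\leq n$, for every $n$, so it is pure as well. By two-out-of-six, $\coprod_{J'}i_{j}$ is pure.
\end{proof}

Filtered colimits need not be exact, so long chains require an argument. The Bousfield--Kan construction~\cite{BK} reduces them to sums.

\begin{lemma}\label{Lemma-Chains}
Let $\gamma$ be a limit ordinal, and $(X^{\alpha})_{\alpha\leq\gamma}$ a continuous chain in $\simpA$ in which each $X^{\alpha}\to X^{\alpha+1}$ is a degreewise sum injection. Suppose that every sum of maps of the form $X^{0}\to X^{\alpha}$ with $\alpha<\gamma$ (repetitions allowed) is a weak equivalence. Then $X^{0}\to X^{\gamma}$ is a weak equivalence.
\end{lemma}
\begin{proof}
Let $B$ be the simplicial replacement of the chain, i.e., the bisimplicial object with $B_{m,\bullet}=\coprod_{\alpha_{0}\leq\dots\leq\alpha_{m}<\gamma}X^{\alpha_{0}}$. Let $B'$ be that of the constant chain $X^{0}$. By hypothesis and Lemma~\ref{Lemma-Weak}(2), $B'\to B$ is a weak equivalence on diagonals.

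Fix $n$ and write $X^{\beta+1}_{n}=X^{\beta}_{n}+N_{\beta}$. By continuity $X^{\alpha}_{n}=X^{0}_{n}+\coprod_{\beta<\alpha}N_{\beta}$. Hence
\[
B_{\bullet,n}=(X^{0}_{n}\otimes K^{0})+\coprod_{\beta<\gamma}N_{\beta}\otimes K^{\beta+1},
\]
where $K^{\delta}$ is the nerve of the ordered set $\{\alpha\mid\delta\leq\alpha<\gamma\}$. This set has a least element, so there is a single homotopy from a constant map to the identity of $K^{\delta}$. The sum of these homotopies makes $B_{\bullet,n}\to X^{\gamma}_{n}$ a homotopy equivalence. Therefore the diagonal of $B$ maps to $X^{\gamma}$ by a weak equivalence. Likewise the diagonal of $B'$ maps to $X^{0}$ by one, and the result follows by two-out-of-three.
\end{proof}

\section{Flat resolutions give a model structure}\label{Section-Model}

We now construct the model structure. For a set $I$ of maps, a map is \emph{$I$-injective} if it has the right lifting property with respect to $I$. It is an \emph{$I$-cofibration} if it has the left lifting property with respect to the $I$-injectives. The following is~\cite[Theorem 1.7]{Beke}, with the solution set condition supplied by~\cite[Corollary 2.45]{AR}.

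\begin{smith}
In a locally presentable category, let $I$ be a set of maps. Let $W$ be a class of maps which is accessible and accessibly embedded in the category of arrows, is closed under retracts, and satisfies two-out-of-three. Suppose that the $I$-injectives lie in $W$, and that the $I$-cofibrations in $W$ are closed under pushout and transfinite composition. Then $W$ and the $I$-cofibrations are the weak equivalences and cofibrations of a combinatorial model structure.\noproof
\end{smith}

Fix a strong generator $\{G_{t}\}$ of $\Ac$ and resolutions $\epsilon_{t}\colon P_{t}\to G_{t}$, and put $\Fc=\{P_{t}\}$. The obvious candidate for the generating cofibrations is
\[
I'=\{P_{t}\otimes\bd\to P_{t}\otimes\Delta^{n}\}_{t,n}.
\]
But $P_{t}$ need not be constant, so such a cell may be attached to cells of higher dimension, and then Proposition~\ref{Proposition-Key} does not apply. We use instead the set $I$ of the pushouts
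\[
\iota_{t,n}\colon G_{t}\otimes\bd\longrightarrow(G_{t}\otimes\bd)+_{P_{t}\otimes\bd}(P_{t}\otimes\Delta^{n})
\]
of these maps along $\epsilon_{t}\otimes\bd$. The next lemma does not assume that $\Fc$ is flat.

\begin{lemma}\label{Lemma-Factorization}
\begin{enumerate}
\item Every $I$-injective map is a trivial Kan fibration.
\item Every map factors as an $I$-cofibration which is an $\Fc$-complex, followed by an $I$-injective map.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p\colon E\to B$ be $I$-injective. A map $g\colon G_{t}\to M_{n}p$ is the same as a square from $G_{t}\otimes\bd\to G_{t}\otimes\Delta^{n}$ to $p$. Via $\epsilon_{t}$, it gives a square from $\iota_{t,n}$ to $p$. A lifting yields a map $P_{t}\to E^{\Delta^{n}}$, whose degree zero part $(P_{t})_{0}\to E_{n}$ lifts $g(\epsilon_{t})_{0}$. As $(\epsilon_{t})_{0}$ is a regular epimorphism, $g$ factors through the image of $E_{n}\to M_{n}p$. Since the $G_{t}$ form a strong generator, this image is all of $M_{n}p$.

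(2) Given $X\to B$, put $Y^{(-1)}=X$. Obtain $Y^{(n)}\to B$ by gluing to $Y^{(n-1)}$ one copy of $\iota_{t,n}$ for each $t$ and each square from $\iota_{t,n}$ to $Y^{(n-1)}\to B$. The map from $X$ to the colimit $Y$ is an $I$-cofibration and an $\Fc$-complex. Now $Y^{(n-1)}\to Y$ is an isomorphism in degrees $\leq n-1$, and $\bd$ has no non-degenerate simplices above these degrees. So every map $G_{t}\otimes\bd\to Y$ factors through $Y^{(n-1)}$, and $Y\to B$ is $I$-injective.
\end{proof}

\begin{proposition}\label{Proposition-Model}
If $\Fc$ is flat, then the $I$-cofibrations are the cofibrations of a combinatorial model structure on $\simpA$. All its fibrations are Kan fibrations, and it is right proper.
\end{proposition}
\begin{proof}
We check the conditions of Smith's Theorem. A map $f$ is a weak equivalence when, for each $n$, the image of the comparison map to $M_{n}p_{f}$ is all of $M_{n}p_{f}$. The inclusions of these images are built from $f$ by finite limits and coequalizers. So the weak equivalences are the inverse image of the isomorphisms under an accessible functor. They are therefore accessible and accessibly embedded~\cite[Remark 2.50]{AR}. Lemmas~\ref{Lemma-Weak}(1) and~\ref{Lemma-Factorization}(1) give the conditions on retracts, two-out-of-three and $I$-injectives.

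Call an $I$-cofibration \emph{acyclic} when it is a weak equivalence. By Lemma~\ref{Lemma-Factorization} and the retract argument, an acyclic $I$-cofibration $k$ is a retract of an acyclic $I$-cofibration $k'$ which is an $\Fc$-complex. Proposition~\ref{Proposition-Key} now shows that
\begin{equation}\label{Equation-Sums}
\text{every family of acyclic $I$-cofibrations is pure.}
\end{equation}
The retraction may be taken under the common domain of $k$ and $k'$, so a pushout of $k$ is a retract of a pushout of $k'$. By Lemma~\ref{Lemma-Gluing} it is a weak equivalence.

Consider a transfinite composite of acyclic $I$-cofibrations $k_{\beta}$. By the small object argument for the set $\{k'_{\beta}\}$, it is a retract of the composite of a continuous chain $(X^{\alpha})$ whose steps are pushouts of the $k'_{\beta}$. These steps are acyclic $I$-cofibrations and degreewise sum injections. By induction on $\alpha$, every $X^{0}\to X^{\alpha}$ is an acyclic $I$-cofibration: at limit ordinals use \eqref{Equation-Sums} and Lemma~\ref{Lemma-Chains}. Thus the model structure exists.

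Let $p\colon E\to B$ be a fibration, and let $G$ be the object of $(n,k)$-horns in $E$ equipped with a filler in $B$. There is a tautological square from $h\colon G\otimes\Lambda^{n}_{k}\to G\otimes\Delta^{n}$ to $p$. The inequalities $x\geq\min(x,k)\leq k$ contract both $\Delta^{n}$ and $\Lambda^{n}_{k}$ to the vertex $k$, so $h$ is a homotopy equivalence. Factor it as a trivial cofibration followed by a trivial fibration $q\colon Q\to G\otimes\Delta^{n}$, and choose a lifting $Q\to E$. By Lemma~\ref{Lemma-Factorization}(1), $q$ is a Kan fibration. So after passing to a regular epimorphism $G'\to G$, the tautological horn in $Q$ has a filler $G'\to Q_{n}$ over the top simplex of $G\otimes\Delta^{n}$. Composing with $Q_{n}\to E_{n}$, we see that $G'\to G$ factors through $E_{n}\to G$. Hence the latter is a regular epimorphism, and $p$ is a Kan fibration. Right properness follows from Lemma~\ref{Lemma-Weak}(4).
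\end{proof}

\begin{proposition}\label{Proposition-Simplicial}
Let $\Fc$ be flat. Suppose that every $\epsilon_{t}$ is an identity, or that filtered colimits in $\Ac$ are exact. Then Proposition~\ref{Proposition-Model} holds with $I'$ in place of $I$, and the resulting model structure is simplicial.
\end{proposition}
\begin{proof}
In the first case $I'=I$. In the second, note that $I'$-injectives are $I$-injective. The proof of Proposition~\ref{Proposition-Key} now applies to transfinite composites of cell attachments of arbitrary dimensions. Indeed, (c) served only for the passage to the colimit, and pure degreewise regular epimorphisms are closed under filtered colimits by Lemma~\ref{Lemma-Pure}(4). So an acyclic $I'$-cofibration is a retract, under its domain, of a pure degreewise sum injection. Closure under pushout follows from Lemma~\ref{Lemma-Gluing}, and closure under transfinite composition from Lemma~\ref{Lemma-Pure}(4). The rest of the proof of Proposition~\ref{Proposition-Model} is unchanged.

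Let $i\colon X\to Y$ be a cofibration and $k\colon K\to L$ an inclusion of finite simplicial sets. Their pushout product is a cofibration, because for $i\in I'$ it is the tensor of some $P_{t}$ with an inclusion. If $i$ is acyclic, then it is pure, so $i\otimes K$ and $i\otimes L$ are trivial cofibrations. If $k$ is a horn inclusion and $i\in I'$, then $X\otimes k$ and $Y\otimes k$ are cofibrations and homotopy equivalences. In both cases the pushout product is acyclic by two-out-of-three. These cases generate all instances of the simplicial axiom.
\end{proof}

Propositions~\ref{Proposition-Homology}, \ref{Proposition-Necessary}, \ref{Proposition-Model} and~\ref{Proposition-Simplicial} together give our main result.

\begin{theorem}\label{Theorem-Main}
For a locally presentable regular Mal'tsev category $\Ac$, the following are equivalent:
\begin{enumerate}
\item the weak equivalences of $\simpA$ are those of some model structure;
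\item they are those of a right proper combinatorial model structure in which every fibration is a Kan fibration;
\item $\Ac$ has enough flat resolutions;
\item the members of some strong generator of $\Ac$ have resolutions that form a flat class.
\end{enumerate}
If filtered colimits in $\Ac$ are exact, the structure in (2) can be chosen simplicial. If $\Ac$ is semi-abelian, the weak equivalences are the homology isomorphisms.\noproof
\end{theorem}

We do not know whether the structure can be chosen simplicial in general.

\begin{remark}\label{Remark-Size}
Some size hypothesis is needed for (3)${}\Rightarrow{}$(1). Consider Freyd's abelian category of abelian groups with commuting endomorphisms indexed by the ordinals, all but a set of them zero (see~\cite{CN}). It is cocomplete with exact sums, so its simplicial objects form a flat class. However, $\mathrm{Ext}^{1}(\Z,\Z)$ is a proper class. The localization of $\simpA$ at the homology isomorphisms is thus not locally small, and cannot come from a model structure.
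\end{remark}

\section{Categories with enough flat resolutions}\label{Section-Examples}

We show how condition (4) is checked in practice. If $\Ac$ has enough projectives, take $P_{t}=G_{t}$ projective. A trivial Kan fibration onto $G_{t}$ has a section, so $\Fc$ is flat. The $I$-injectives are then exactly the trivial Kan fibrations, and we recover the model structure of~\cite{Quillen,VdL}. In a Grothendieck abelian category every class is flat, since sums are exact. Further examples arise from generators that are only locally projective.

\begin{proposition}\label{Proposition-Local}
Let $U_{k}\colon\Ac\to\Bc_{k}$ be a jointly conservative family of functors to Mal'tsev varieties, preserving colimits and finite limits. Suppose that $\Ac$ has a strong generator $\{G_{t}\}$ such that all $U_{k}G_{t}$ are projective. Then $\{G_{t}\}$ is flat, and $\simpA$ has a simplicial model structure.
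\end{proposition}
\begin{proof}
Take $P_{t}=G_{t}$, and let $e_{j}\colon E_{j}\to G_{t_{j}}$ be trivial Kan fibrations. Lemma~\ref{Lemma-Factorization} gives trivial Kan fibrations $u_{j}\colon P'_{j}\to E_{j}$, where $P'_{j}$ is an $\Fc$-complex on the initial object. Each $U_{k}(e_{j}u_{j})$ is a weak equivalence between cofibrant objects of Quillen's model structure on $\Sc\Bc_{k}$. For fixed $k$, these maps form a pure family by Proposition~\ref{Proposition-Necessary}. The $U_{k}$ preserve sums and jointly reflect weak equivalences, so $(e_{j}u_{j})_{j}$ is pure. Now apply Proposition~\ref{Proposition-Simplicial}.
\end{proof}

Taking stalks, this covers the known case of sheaves of groups or rings on a space. It also covers Lie or associative algebras with a rational action of an affine group scheme over a field: forget the action, and use the free algebras on finite-dimensional representations. Finally, it covers quasi-coherent Lie or non-unital associative algebras on a quasi-projective variety: restrict to affine opens, and use the free algebras on vector bundles.

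Unless the variety is affine, these last categories do not have enough projectives. Otherwise the abelianizations of the projective algebras would provide enough projective quasi-coherent sheaves, contradicting~\cite[Theorem 1.1]{Kanda}.

\section{Flat resolutions need not exist}\label{Section-Obstruction}

In this section we turn Theorem~\ref{Theorem-Main} into an obstruction. Let $\Mc$ be either the category $\QCoh(S)$ of quasi-coherent sheaves on a quasi-compact quasi-separated scheme $S$, or the category of torsion abelian groups, in which case we put $S=\Spec\Z$. Both are locally finitely presentable abelian categories.

Let $\Com(\Mc)$ be the category of commutative associative algebras in $\Mc$, with no unit required. It is monadic over $\Mc$, for the finitary monad $\Sym^{\geq1}$. Finite limits, images, quotients by ideals and homology are computed in $\Mc$. So $\Com(\Mc)$ is semi-abelian and locally finitely presentable; in particular its filtered colimits are exact. The module underlying a binary sum is, naturally in $X$ and $Y$,
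\begin{equation}\label{Equation-Coproduct}
X+Y=X\oplus Y\oplus(X\otimes_{\Oc_{S}}Y).
\end{equation}
We write $\Tor_{1}$ for the Tor sheaf over $\Oc_{S}$.

\begin{lemma}\label{Lemma-Tor}
Suppose that $\Com(\Mc)$ has enough flat resolutions. Then every $M$ in $\Mc$ admits an epimorphism $\pi\colon L\to M$ in $\Mc$ with the following property. For every $N$ in $\Mc$ and every epimorphism $M'\to M$ in $\Mc$, the image of $\Tor_{1}(N,L)$ in $\Tor_{1}(N,M)$ is contained in that of $\Tor_{1}(N,M')$.
\end{lemma}
\begin{proof}
Give $M$, $M'$ and $N$ the zero multiplication. Choose a resolution $P\to M$ in a flat class and put $L=P_{0}$. The \v{C}ech nerve $C$ of $M'\to M$ gives a trivial Kan fibration $P\times_{M}C\to P$. So there is a map $Q\to P\times_{M}C$ such that $Q\to P$ is pure. By~\eqref{Equation-Coproduct}, $N\otimes_{\Oc_{S}}Q\to N\otimes_{\Oc_{S}}P$ is a homology isomorphism.

The alternating face complex $Q_{2}\to Q_{1}\to Q_{0}\to M\to0$ is exact. Writing $K$ for the kernel of $Q_{0}\to M$, we find
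\begin{align*}
H_{1}(N\otimes_{\Oc_{S}}Q)&\cong\Ker(N\otimes_{\Oc_{S}}K\to N\otimes_{\Oc_{S}}Q_{0})\\
&\cong\Coker\bigl(\Tor_{1}(N,Q_{0})\to\Tor_{1}(N,M)\bigr),
\end{align*}
naturally in the resolution $Q$. Hence $\Tor_{1}(N,Q_{0})$ and $\Tor_{1}(N,P_{0})$ have the same image in $\Tor_{1}(N,M)$. But $Q_{0}\to M$ factors through $C_{0}=M'$.
\end{proof}

\begin{theorem}\label{Theorem-Torsion}
Let $\Ac$ be the locally finitely presentable semi-abelian category of non-unital commutative rings whose additive group is torsion. No model structure on $\simpA$ has the homology isomorphisms as its weak equivalences.
\end{theorem}
\begin{proof}
Otherwise Theorem~\ref{Theorem-Main} and Lemma~\ref{Lemma-Tor} give $\pi\colon L\to M$ for $M=\Z/p$, with $p$ a prime. Take $N=\Z/p^{n}$ and $M'=\Z/p^{n+1}$. The functor $\Tor_{1}(N,\cdot)$ picks out the elements killed by $p^{n}$, and those of $M'$ map to zero in $M$. So $\pi$ vanishes on the elements of $L$ killed by $p^{n}$, for every $n$. It also vanishes on the elements of order prime to $p$. Since $L$ is torsion, $\pi=0$, a contradiction.
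\end{proof}

A scheme is \emph{semi-separated} if the intersection of any two affine opens is affine. Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite[Theorem 2.2]{SS} showed that a quasi-compact quasi-separated scheme is semi-separated if and only if every quasi-coherent sheaf is a quotient of a flat one; the ``only if'' is due to Murfet. Their proof of the ``if'' tests flatness on an ideal sheaf. We borrow this idea, but the sheaf $L$ of Lemma~\ref{Lemma-Tor} is not known to be flat, so a further argument is needed.

\begin{theorem}\label{Theorem-Schemes}
Let $S$ be a quasi-compact quasi-separated scheme. The homology isomorphisms of $\Sc\Com(\QCoh(S))$ are the weak equivalences of a model structure if and only if $S$ is semi-separated.
\end{theorem}
\begin{proof}
If $S$ is semi-separated, there is a strong generator consisting of algebras $G_{t}=\Sym^{\geq1}L_{t}$ with $L_{t}$ flat. By Lazard's theorem, applied on affine opens, all sums of such algebras are flat as modules. Given $e_{j}\colon E_{j}\to G_{t_{j}}$, choose $u_{j}$ as in the proof of Proposition~\ref{Proposition-Local}. Then $e_{j}u_{j}$ is a quasi-isomorphism between non-negatively graded complexes of flat modules, so it remains one after tensoring with any module. By~\eqref{Equation-Coproduct} it is pure. Lemma~\ref{Lemma-Pure}(4) shows that $\{G_{t}\}$ is flat, and Theorem~\ref{Theorem-Main} applies.

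Conversely, assume that a model structure exists. Let $U=\Spec R$ and $V$ be affine opens, and put $W=U\cap V$ and $B=\Oc_{S}(W)$. Let $M$ be the ideal sheaf of the reduced closed subscheme $S\setminus V$, and take $\pi\colon L\to M$ as in Lemma~\ref{Lemma-Tor}. Choose $x\in L(V)$ with $\pi x=1$. Write $W=D(f_{1})\cup\dots\cup D(f_{r})$ with $f_{i}\in R$. Clearing the denominators of $x$ on the $D(f_{i})$, and replacing the $f_{i}$ by suitable powers, we find $x_{i}\in L(U)$ with
\[
\pi x_{i}=f_{i}\qquad\text{and}\qquad f_{j}x_{i}=f_{i}x_{j}.
\]
Put $\af=(f_{1},\dots,f_{r})$. Its radical is $M(U)$.

For an $R$-module $T$, let $Z(T)=\{(t_{i})\in T^{r}\mid f_{j}t_{i}=f_{i}t_{j}\text{ for all }i,j\}$. Let $N_{0}$ be the cokernel of the map $R^{r}\to R^{r\times r}$ sending $(t_{i})$ to $(f_{j}t_{i}-f_{i}t_{j})$. Then $\Tor_{1}^{R}(N_{0},T)$ is the quotient of $Z(T)$ by the image of $Z(R)\otimes_{R}T$. Apply Lemma~\ref{Lemma-Tor}, with $N$ the direct image of $N_{0}$ on $S$, to the class of $(x_{i})$. Since an epimorphism $M'\to M$ is surjective on sections over $U$, we get:
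\begin{equation}\label{Equation-Lift}
\text{for every epimorphism $M'\to M$, $(f_{i})$ lifts to $Z(M'(U))$.}
\end{equation}

If $\af B=B$, then $W$ is affine~\cite[Exercise II.2.17]{Hartshorne}. Suppose instead that $\af B\neq B$. Choose a prime $\pf$ of $B$ minimal over $\af B$, and let $s\in U$ be its inverse image in $R$. Cover $S$ by finitely many affine opens $V_{l}$, and let $V'$ be the union of those that do not contain $s$. The complement of $U\cap V'$ in $U$ is the zero set of a finitely generated ideal $\gf$, which is contained in the prime $s$. Since $\pf B_{\pf}$ is the radical of $\af^{2}B_{\pf}$, we have $\gf^{k}B_{\pf}\subset\af^{2}B_{\pf}$ for some $k\geq1$.

For an affine open $h\colon U'\to S$ and a map $F\to h^{*}M$ of quasi-coherent sheaves, put $F^{+}=h_{*}F\times_{h_{*}h^{*}M}M$. This is a quasi-coherent sheaf with a map to $M$, and it restricts to $F$ on $U'$. For each $V_{l}$ containing $s$, choose an epimorphism $F_{l}\to M|_{V_{l}}$ from a free sheaf. Set
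\[
M'=(\gf^{k}M|_{U})^{+}\oplus\bigoplus_{V_{l}\ni s}F_{l}^{+}.
\]
The first summand maps isomorphically to $M$ over $V'$, so $M'\to M$ is an epimorphism. The stalk $M'_{s}$ is the direct sum of $\gf^{k}M_{s}$ and a free $R_{s}$-module. Expanding the lifting~\eqref{Equation-Lift} in a basis of this free module gives finite sums
\[
f_{i}=z_{i}+\sum_{a}c_{a}b_{ai},\qquad z_{i}\in\gf^{k}R_{s},\quad c_{a}\in M_{s},\quad(b_{ai})_{i}\in Z(R_{s})=Z(R)_{s}.
\]
For any $(b_{i})\in Z(R)$, the fractions $b_{i}/f_{i}$ glue to an element $b\in B$ with $b_{i}=f_{i}b$. So in $B_{\pf}$ we may write $b_{ai}=f_{i}b_{a}$, whence
\[
\Bigl(1-\sum_{a}c_{a}b_{a}\Bigr)f_{i}=z_{i}\in\af^{2}B_{\pf}.
\]
The $c_{a}$ lie in the maximal ideal of $B_{\pf}$, so $\af B_{\pf}=\af^{2}B_{\pf}$. By Nakayama's Lemma, $\af B_{\pf}=0$. Hence some element of $B\setminus\pf$ kills all the $f_{i}$. But such an element vanishes on every $D(f_{i})$, so it is zero. This contradiction shows that $W$ is affine.
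\end{proof}

\end{document}
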